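\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ent}{\mathcal{O}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ttG}{\mathtt{G}}
\newcommand{\ttH}{\mathtt{H}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}
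\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Chinello's presentation of the level-$0$ Hecke algebra of $GL(n,F)$ and its inner forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small\noindent
Let $G$ be a finite product of inner forms of general linear groups over non-archimedean local fields of residue characteristic $p$, and write $K^1$ for the pro-$p$-radical of one of its maximal compact open subgroups.
Chinello found generators and relations over $\Z$ for the Hecke algebra $\HH(G,K^1)$.
We give a short proof of his theorem.
It rests on a product formula, obtained by comparing the degrees of two proportional functions, and on a rule for moving an integral matrix across a diagonal one.
The only structure theory needed is the theorem of elementary divisors and the Bruhat decomposition over the residue field.
We also prove directly that, once $p$ is inverted, modules over this algebra are equivalent to level-$0$ representations of $G$.
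\end{abstract}

\blfootnote{\textbf{Mathematics Subject Classification:} 20C08, 22E50.}
\blfootnote{\textbf{Keywords:} Hecke algebra, presentation, Cartan decomposition, congruence subgroup, level-$0$ representation.}

\section*{Introduction}
Fix a prime $p$ and a group $G=GL_{m_1}(D_1)\times\cdots\times GL_{m_r}(D_r)$, where each $D_h$ is a finite-dimensional central division algebra over a non-archimedean local field of residue characteristic $p$.
Choose a maximal compact open subgroup $K$ of $G$ and call $K^1$ its pro-$p$-radical.
The compactly supported $K^1$-bi-invariant functions $G\to\Z$ form a ring $\HH(G,K^1)$ under convolution.
It has a basis consisting of the characteristic functions $f_x$ of the double cosets $K^1xK^1$.

\smallskip
Chinello \cite[definition 2.21 and corollary 2.31]{Ch1} gave a presentation of this ring, which he later used to reduce the blocks of modular representations of $GL_m(D)$ to level $0$ \cite{Ch2}.
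Our aim is to prove the same presentation, in the same generality, by a shorter argument.
The relations are listed in definition \ref{def:A}.
The result is theorem \ref{thm:main} when $r=1$, and corollary \ref{cor:general} for any $r$ and any ring of coefficients.

\smallskip
The only earlier proof that we know is that of \cite{Ch1}; the presentations of Howe \cite{Howe} and of Ganapathy and He \cite{GH} concern a different family of subgroups, those of the Iwahori filtration.
In \cite{Ch1} the structure constants are computed by counting cosets in intersections of double cosets.
Each $f_x$ is then given a unique normal form with seven factors, derived from the Bruhat--Iwahori decomposition.
Finally these normal forms are multiplied by each kind of generator, the simple reflections requiring several cases.

\smallskip
We avoid these steps by means of two observations.
The first is a product formula (proposition \ref{prop:product}) which contains every relation that is not formal.
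Its two sides are visibly multiples of one characteristic function, so it is enough to compare their degrees.
The second is that no unique normal form is needed.
We write $f_x=f_kf_\tau f_{k'}$ with $k,k'\in K$ and $\tau$ diagonal, so that multiplication by elements of $K$ costs nothing.
The ambiguity in this expression is governed by the rule $f_kf_\tau=f_\tau f_{\tau^{-1}k\tau}$, valid when $k$ and $\tau^{-1}k\tau$ are both in $K$.
We deduce this rule from the relations (lemma \ref{lem:exchange}) and use it twice: to show that the three-factor products span the abstract algebra, and to show that the distinct ones are linearly independent.

\smallskip
Several ideas are borrowed.
The degree homomorphism is classical \cite[\S3.1]{Shi}.
The factorization $f_kf_\tau f_{k'}$ and the multiplicativity of $\tau\mapsto f_\tau$ are familiar from the work of Bernstein and Zelevinsky \cite{BZ}.
Kazhdan \cite{Kaz} described the double cosets of a congruence subgroup through their stabilizers in $K\times K$ (see also \cite{Gan}).
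The use of a permutation of minimal length to make the ninth relation applicable comes from \cite{Ch1}.
No result of \cite{Ch1} is assumed.

\smallskip
Section 1 collects formal properties of convolution.
Section 2 contains the proof of the presentation.
Section 3, which is not needed for it, treats the equivalence with level-$0$ representations \cite[corollary 3.3]{Ch1}.
There we replace the appeal to Dat's decomposition theorem \cite{Dat} by a direct argument with lattices, whose idea is due to Schneider and Stuhler \cite{SS} and to Meyer and Solleveld \cite{MS}.

\subsection*{Notations}
Rings and their homomorphisms are unital.
We write $1$ for an identity matrix, $y_{ab}$ for the entries of a matrix $y$, and $E_{ab}$ for the matrix units.
For group elements we put $k^x=x^{-1}kx$.
Numbered references to \cite{Ch1} follow its arXiv version.

\section{Hecke algebras for an abstract group}
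Let $\ttH$ be a subgroup of a group $\ttG$ such that $\ttH x\ttH/\ttH$ is finite for all $x\in\ttG$.
The ring $\HH(\ttG,\ttH)$ consists of the $\ttH$-bi-invariant functions $\ttG\to\Z$ which vanish outside finitely many double cosets, with the product
\[(\Phi\Psi)(g)=\sum_{x\in\ttG/\ttH}\Phi(x)\Psi(x^{-1}g).\]
The characteristic functions $f_x$ of the distinct double cosets $\ttH x\ttH$ form a $\Z$-basis, and $f_1$ is the unit.

Three properties can be read off from this formula.
First, $f_xf_y$ vanishes outside $\ttH x\ttH y\ttH$.
Second, if $n$ normalizes $\ttH$, then $(f_n\Phi)(g)=\Phi(n^{-1}g)$ and $(\Phi f_n)(g)=\Phi(gn^{-1})$, whence
\begin{equation}\label{eq:normal}
f_nf_x=f_{nx},\qquad f_xf_n=f_{xn}.
\end{equation}
Third, the \emph{degree} $\deg\Phi=\sum_{g\in\ttG/\ttH}\Phi(g)$ is a ring homomorphism to $\Z$, and $\deg f_x=[\ttH:\ttH\cap x\ttH x^{-1}]$.

\begin{rmk}\label{rmk:formal}
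The same formula shows that $f_{x_1}\otimes f_{x_2}\mapsto f_{(x_1,x_2)}$ is a ring isomorphism from $\HH(\ttG_1,\ttH_1)\otimes\HH(\ttG_2,\ttH_2)$ onto $\HH(\ttG_1\times\ttG_2,\ttH_1\times\ttH_2)$.
It also shows that, for a commutative ring $R$, the analogous algebra $\HH_R(\ttG,\ttH)$ of $R$-valued functions is $\HH(\ttG,\ttH)\otimes_\Z R$.
\end{rmk}

\section{The algebra $\HH(G,K^1)$}
A maximal compact subgroup of a direct product is the product of its projections.
By remark \ref{rmk:formal} we may therefore work with a single factor $G=GL_m(D)$.
Let $\ent$ be the ring of integers of $D$, $\wp$ its maximal ideal, $\varpi$ a uniformizer, and $\val$ the valuation with $\val(\varpi)=1$.
Let $q$ be the order of the field $\kk=\ent/\wp$.
A compact subgroup of $G$ stabilizes a lattice in $D^m$, so after a conjugation we have
\[K=GL_m(\ent),\qquad K^1=1+M_m(\wp).\]
A bar denotes the image in $K/K^1=GL_m(\kk)$.
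For $k\in K$, the function $f_k$ depends only on $\bar k$.

\subsection{Root subgroups and permutations}
Put $U_{ab}=1+\ent E_{ab}$ for $a\neq b$, and let $U$ and $U^-$ be the groups of upper and lower unipotent matrices in $K$.
Let $T$ be the group of diagonal matrices whose entries lie in the image of a fixed multiplicative section of $\ent^\times\to\kk^\times$.
Thus $\overline T$ is the full diagonal subgroup of $GL_m(\kk)$.

We embed the symmetric group $W$ in $K$ so that $wE_{ab}w^{-1}=E_{w(a)w(b)}$, and we write $s_j=(j,j+1)$.
The length $\ell(w)$ is the number of inversions of $w$.
Hence $\ell(w^{-1})=\ell(w)$, and $\ell(ws_j)<\ell(w)$ if $w(j)>w(j+1)$.
For $1\leq i\leq m-1$, let $W_i$ be the subgroup generated by the $s_j$ with $j\neq i$.

To a vector $\mu\in\{0,1\}^m$ we attach
\[N_\mu=1+\sum_{\mu_a>\mu_b}\ent E_{ab},\qquad N_\mu^+=N_\mu\cap U,\qquad N_\mu^-=N_\mu\cap U^-.\]
The product of any two matrix units occurring here is zero, so $N_\mu$ is an abelian group and $N_\mu=N_\mu^-N_\mu^+$.
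The group $\overline{N_\mu^+}$ has order $q^{\ell(\mu)}$, where $\ell(\mu)$ is the number of pairs $a<b$ with $\mu_a>\mu_b$.

Given $w\in W$ and $1\leq i\leq m-1$, let $\mu=\mu(w,i)\in\{0,1\}^m$ be the indicator vector of the set $w(\{i+1,\dots,m\})$.
With the convention $\mu_0=0$, define
\[P(w,i)=\{1\leq j\leq m-1 : \mu_j>\mu_{j+1}\},\qquad Q(w,i)=\{0\leq j\leq m-1 : \mu_j<\mu_{j+1}\}.\]

\begin{lemma}\label{lem:perm}
If $w$ has minimal length in $wW_i$ and $\mu=\mu(w,i)$, then $\ell(w)=\ell(\mu)$ and $U\cap wU^-w^{-1}=N_\mu^+$.
\end{lemma}

\begin{proof}
By minimality, $w$ is increasing on $\{1,\dots,i\}$ and on $\{i+1,\dots,m\}$.
So for $a<b$ the inequality $w^{-1}(a)>w^{-1}(b)$ is equivalent to $w^{-1}(a)>i\geq w^{-1}(b)$, that is, to $\mu_a>\mu_b$.
Both assertions follow.
\end{proof}

\subsection{Generators}
For $\lambda\in\Z^m$ put $\varpi^\lambda=\operatorname{diag}(\varpi^{\lambda_1},\dots,\varpi^{\lambda_m})$.
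For every $y\in M_m(D)$ we have
\begin{equation}\label{eq:val}
\val\big((\varpi^{-\lambda}y\varpi^\lambda)_{ab}\big)=\val(y_{ab})-\lambda_a+\lambda_b .
\end{equation}
For $0\leq j\leq m-1$, let $\tau_j=\operatorname{diag}(1,\dots,1,\varpi,\dots,\varpi)$, where $1$ occurs $j$ times.
Note that $\tau_0$ normalizes $K$ and $K^1$.
Our generators will be indexed by
\[\Omega=K\cup\{\tau_0,\tau_0^{-1},\tau_1,\dots,\tau_{m-1}\}.\]

With $\lambda_0=0$, the unique expression of $\varpi^\lambda$ as a monomial in the $\tau_j$ is
\begin{equation}\label{eq:monomial}
\varpi^\lambda=\prod_{j=0}^{m-1}\tau_j^{\lambda_{j+1}-\lambda_j}.
\end{equation}
Therefore $\Delta=\{\varpi^\lambda:\lambda_1\leq\dots\leq\lambda_m\}$ is the monoid generated by $\tau_0^{\pm1},\tau_1,\dots,\tau_{m-1}$.
Write $\tau_J=\prod_{j\in J}\tau_j$.
Applied to $\mu(w,i)$, formula \eqref{eq:monomial} gives
\begin{equation}\label{eq:PQ}
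w\tau_iw^{-1}=\varpi^{\mu(w,i)}=\tau_{P(w,i)}^{-1}\,\tau_{Q(w,i)}.
\end{equation}

We use two textbook facts, both obtained by row and column operations.
The theorem of elementary divisors over $\ent$ (see \cite[\S17]{Rei}) is the Cartan decomposition
\begin{equation}\label{eq:Cartan}
G=\bigsqcup_{\tau\in\Delta}K\tau K.
\end{equation}
The Bruhat decomposition of $GL_m(\kk)$ (see \cite[IV, \S2]{Bou}), multiplied on the left by the longest permutation and lifted to $K$, reads
\begin{equation}\label{eq:Bruhat}
K=U^-\,W\,TUK^1 .
\end{equation}

\subsection{Relations}
For $\lambda\in\Z^m$ set $d(\lambda)=\sum_{a<b}|\lambda_b-\lambda_a|$.

\begin{lemma}\label{lem:cosets}
\begin{enumerate}[$(a)$]
\item For $\lambda\in\Z^m$ we have $\deg f_{\varpi^\lambda}=q^{d(\lambda)}$.
\item For $\mu\in\{0,1\}^m$ and $z=\varpi^\mu$ we have $z^{-1}K^1zK^1=N_\mu K^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
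$(a)$ The degree is the index of $1+J'$ in $1+J$, where $J=M_m(\wp)$ and $J'=J\cap\varpi^\lambda J\varpi^{-\lambda}$.
Left multiplication by an element of $K$ preserves the additive Haar measure of $M_m(\ent)$, so this index equals $[J:J']$.
By \eqref{eq:val}, the entry $(a,b)$ contributes a factor $q^{\max(0,\lambda_a-\lambda_b)}$ to $[J:J']$.

$(b)$ By \eqref{eq:val}, the group $z^{-1}K^1z$ consists of the matrices $1+y$ with $\val(y_{ab})\geq1-\mu_a+\mu_b$.
This bound is $0$ if $\mu_a>\mu_b$ and is positive otherwise.
So the group lies in $K$ and its image in $GL_m(\kk)$ is $\overline{N_\mu}$.
\end{proof}

\begin{prop}\label{prop:product}
Let $\tau\in\Delta$, $\mu\in\{0,1\}^m$ and $z=\varpi^\mu$. If $\tau z\in\Delta$, then
\[f_\tau f_z=q^{\ell(\mu)}f_{\tau z}\sum_{u\in\overline{N_\mu^+}}f_u .\]
\end{prop}

\begin{proof}
Write $\tau=\varpi^\lambda$.
If $a>b$ and $\mu_a>\mu_b$, then $\lambda_a+\mu_a>\lambda_b+\mu_b$.
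Hence $\tau zN_\mu^-(\tau z)^{-1}\subset K^1$ by \eqref{eq:val}.
Together with lemma \ref{lem:cosets}$(b)$, this gives
\[K^1\tau K^1zK^1=K^1\tau zN_\mu K^1=K^1\tau zN_\mu^+K^1 .\]
Call this set $X$.
Both sides of the formula vanish outside $X$.
Both are invariant under right translation by $N_\mu^+$; for the left side this holds because $f_z$ is the characteristic function of $zN_\mu K^1$.
Being also $K^1$-bi-invariant, both are constant on $X$.

It remains to see that they have the same degree.
By lemma \ref{lem:cosets}$(a)$, the degrees are $q^{d(\lambda)+d(\mu)}$ and $q^{d(\lambda+\mu)+2\ell(\mu)}$.
Since $\lambda$ and $\lambda+\mu$ are non-decreasing, we have
\[d(\lambda)+d(\mu)-d(\lambda+\mu)=\sum_{a<b}\big(|\mu_b-\mu_a|-(\mu_b-\mu_a)\big)=2\ell(\mu).\qedhere\]
\end{proof}

\subsection{Presentation by generators and relations}
The following is definition 2.21 of \cite{Ch1}, with the roots written as pairs of indices.

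\begin{defin}\label{def:A}
The ring $\AAA$ has generators $\f_\omega$, for $\omega\in\Omega$, and the relations below, in which $1\leq i,j\leq m-1$.
\begin{enumerate}[1.]
\item $\f_k=1$ for $k\in K^1$, and $\f_k\f_{k'}=\f_{kk'}$ for $k,k'\in K$.
\item $\f_{\tau_0}\f_{\tau_0^{-1}}=1$, and $\f_{\tau_0^{-1}}\f_\omega=\f_{\tau_0^{-1}\omega\tau_0}\f_{\tau_0^{-1}}$ for $\omega\in\Omega$.
\item $\f_{\tau_i}\f_t=\f_{\tau_it\tau_i^{-1}}\f_{\tau_i}$ for $t\in T$.
\item $\f_{\tau_i}\f_u=\f_{\tau_iu\tau_i^{-1}}\f_{\tau_i}$ for $u\in U_{ab}$ with $a,b\leq i$ or $a,b>i$.
\item $\f_u\f_{\tau_i}=\f_{\tau_i}$ for $u\in U_{ab}$ with $a\leq i<b$.
\item $\f_{\tau_i}\f_u=\f_{\tau_i}$ for $u\in U_{ab}$ with $b\leq i<a$.
\item $\f_{\tau_i}\f_{s_j}=\f_{s_j}\f_{\tau_i}$ for $j\neq i$.
\item $\f_{\tau_i}\f_{\tau_j}=\f_{\tau_j}\f_{\tau_i}$.
\item For $w$ of minimal length in $wW_i$,
\[\Big(\prod_{j\in P(w,i)}\f_{\tau_j}\Big)\f_w\f_{\tau_i}\f_{w^{-1}}=q^{\ell(w)}\Big(\prod_{j\in Q(w,i)}\f_{\tau_j}\Big)\sum_u\f_u,\]
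where $u$ runs over representatives of $U\cap wU^-w^{-1}$ modulo $K^1$. (Here $Q(w,i)$ may contain $0$.)
\end{enumerate}
\end{defin}

Relation 2, with $\omega=\tau_0$ and $\omega=\tau_i$, shows that $\f_{\tau_0^{-1}}$ is a two-sided inverse of $\f_{\tau_0}$ and commutes with every $\f_{\tau_i}$.
In view of relation 8, for $\tau=\prod\tau_j^{n_j}\in\Delta$ we may put $\f_\tau=\prod\f_{\tau_j}^{n_j}$.
Then $\f_\tau\f_{\tau'}=\f_{\tau\tau'}$ for $\tau,\tau'\in\Delta$.

\begin{prop}\label{prop:theta}
There is a ring homomorphism $\vartheta:\AAA\to\HH(G,K^1)$ sending $\f_\omega$ to $f_\omega$ for all $\omega\in\Omega$.
It sends $\f_k\f_\tau\f_{k'}$ to $f_{k\tau k'}$ for $k,k'\in K$ and $\tau\in\Delta$.
\end{prop}

\begin{proof}
Since $K$ and $\tau_0$ normalize $K^1$, the $f_\omega$ satisfy relations 1--7 by \eqref{eq:normal}.
For relations 5 and 6 one also notes that $\tau_i^{-1}u\tau_i$, respectively $\tau_iu\tau_i^{-1}$, lies in $K^1$.
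Proposition \ref{prop:product} with $z=\tau_j$, for which $\ell(\mu)=0$, gives $f_\tau f_{\tau_j}=f_{\tau\tau_j}$ for all $\tau\in\Delta$.
This proves relation 8, and shows that $f_\tau=\prod f_{\tau_j}^{n_j}$ if $\tau=\prod\tau_j^{n_j}\in\Delta$.
By \eqref{eq:PQ} and lemma \ref{lem:perm}, relation 9 is then proposition \ref{prop:product} with $\tau=\tau_{P(w,i)}$ and $z=w\tau_iw^{-1}$.
The last assertion follows from \eqref{eq:normal}.
\end{proof}

For $\tau=\varpi^\lambda\in\Delta$ put $K_\tau=K\cap\tau K\tau^{-1}$.
By \eqref{eq:val}, an element $k\in K$ lies in $K_\tau$ if and only if both $y=k$ and $y=k^{-1}$ satisfy $\val(y_{ab})\geq\lambda_a-\lambda_b$ for all $a>b$.
Consequently $K_{\tau\tau'}\subset K_\tau$ for $\tau,\tau'\in\Delta$.
Moreover $K_{\tau_i}$ is the preimage in $K$ of the block upper triangular subgroup of $GL_m(\kk)$ with blocks of sizes $i$ and $m-i$.

\begin{lemma}\label{lem:exchange}
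For $\tau\in\Delta$ and $k\in K_\tau$ we have $\f_k\f_\tau=\f_\tau\f_{k^\tau}$ in $\AAA$.
\end{lemma}

\begin{proof}
Suppose that the statement holds for $\tau$ and $\tau'$, and let $k\in K_{\tau\tau'}$.
Then $k\in K_\tau$ and $k^\tau\in K_{\tau'}$, so $\f_k\f_\tau\f_{\tau'}=\f_\tau\f_{k^\tau}\f_{\tau'}=\f_\tau\f_{\tau'}\f_{k^{\tau\tau'}}$.
It is therefore enough to treat the generators of $\Delta$.
For $\tau_0^{\pm1}$ the statement follows from relation 2.

Let $\tau=\tau_i$ with $i\geq1$.
By relation 1, the set of $k\in K_\tau$ which satisfy the identity is closed under products.
It contains the following subgroups:
\begin{itemize}
\item $\tau T\tau^{-1}$, by relation 3;
\item $U_{ab}$ for $a,b\leq i$ or $a,b>i$, by relation 4, as $\tau$ normalizes $U_{ab}$;
\item $U_{ab}$ for $a\leq i<b$, by relation 5, as $k^\tau\in K^1$;
\item $K^1$, by relation 6, as $k^\tau\in\big(\prod_{b\leq i<a}U_{ab}\big)K^1$ by lemma \ref{lem:cosets}$(b)$.
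\end{itemize}
These subgroups generate $K_\tau$, because a block triangular group over $\kk$ is generated by the diagonal and elementary matrices that it contains.
\end{proof}

\begin{lemma}\label{lem:span}
The elements $\f_k\f_\tau\f_{k'}$, with $k,k'\in K$ and $\tau\in\Delta$, span $\AAA$ over $\Z$.
\end{lemma}

\begin{proof}
Their span $\BB$ contains $1$, so it suffices to prove that $\BB$ is a right ideal.
It is stable under left and right multiplication by the $\f_k$, and by lemma \ref{lem:exchange} under right multiplication by $\f_{\tau_0^{\pm1}}$.
Thus we only have to show that $\f_\tau\f_k\f_{\tau_i}\in\BB$ for $\tau=\varpi^\lambda\in\Delta$, $k\in K$ and $1\leq i\leq m-1$.

The group $K'=K\cap\tau^{-1}K\tau$ contains $U^-$ by \eqref{eq:val}, and $K_{\tau_i}$ contains $TUK^1$.
By \eqref{eq:Bruhat}, the double coset $K'kK_{\tau_i}$ therefore meets $W$.
Choose in it a permutation $w$ of minimal length, and write $k=k_1wk_2$ with $k_1\in K'$ and $k_2\in K_{\tau_i}$.
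Lemma \ref{lem:exchange} gives
\[\f_\tau\f_k\f_{\tau_i}=\f_{\tau k_1\tau^{-1}}\,(\f_\tau\f_w\f_{\tau_i})\,\f_{\tau_i^{-1}k_2\tau_i},\]
so we may assume that $k=w$.

Put $P=P(w,i)$ and $Q=Q(w,i)$.
If $j\in P$, then $w^{-1}(j)>i\geq w^{-1}(j+1)$, so $s_jw$ is shorter than $w$, and hence $s_j\notin K'$.
In particular $s_j$ does not commute with $\tau$, which means that $\lambda_j<\lambda_{j+1}$.
By \eqref{eq:monomial} we can thus write $\tau=\tau'\tau_P$ with $\tau'\in\Delta$.
Since $W_i\subset K_{\tau_i}$, the permutation $w$ has minimal length in $wW_i$, and relation 9 yields
\[\f_\tau\f_w\f_{\tau_i}=\f_{\tau'}\big(\f_{\tau_P}\f_w\f_{\tau_i}\f_{w^{-1}}\big)\f_w=q^{\ell(w)}\sum_u\f_{\tau'\tau_Q}\f_{uw}\in\BB.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:main}
The homomorphism $\vartheta:\AAA\to\HH(G,K^1)$ is an isomorphism.
\end{theorem}

\begin{proof}
By \eqref{eq:Cartan} and proposition \ref{prop:theta}, $\vartheta$ maps the spanning set of lemma \ref{lem:span} onto the basis of characteristic functions of double cosets.
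It is enough to show that $\vartheta$ is injective on this set.

Suppose that $K^1k_1\tau k_2K^1=K^1k_1'\tau'k_2'K^1$, with $k_1,k_2,k_1',k_2'\in K$ and $\tau,\tau'\in\Delta$.
Then $\tau'=\tau$ by \eqref{eq:Cartan}.
Multiplying $k_1$ and $k_2$ by elements of $K^1$ does not change $\f_{k_1}$ or $\f_{k_2}$, so we may assume that $k_1\tau k_2=k_1'\tau k_2'$.
The element $k=k_1^{-1}k_1'$ then satisfies $k^\tau k_2'=k_2$.
Hence $k\in K_\tau$, and lemma \ref{lem:exchange} gives
\[\f_{k_1'}\f_\tau\f_{k_2'}=\f_{k_1}\f_k\f_\tau\f_{k_2'}=\f_{k_1}\f_\tau\f_{k^\tau}\f_{k_2'}=\f_{k_1}\f_\tau\f_{k_2}.\qedhere\]
\end{proof}

By remark \ref{rmk:formal}, the general case follows.

\begin{corol}\label{cor:general}
Let $G=\prod_{h=1}^rGL_{m_h}(D_h)$ and $K^1$ be as in the introduction, and let $\AAA_h$ be the ring of definition \ref{def:A} for the $h$-th factor.
For every commutative ring $R$ we have
\[\HH_R(G,K^1)\cong\AAA_1\otimes_\Z\cdots\otimes_\Z\AAA_r\otimes_\Z R .\]
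\end{corol}

\begin{rmk}
Lemmas \ref{lem:exchange} and \ref{lem:span} do not use relation 7, which is therefore redundant.
Relations 3--6 serve only to prove lemma \ref{lem:exchange} for $\tau=\tau_i$.
So relations 3--7 may be replaced by the single family $\f_k\f_{\tau_i}=\f_{\tau_i}\f_{\tau_i^{-1}k\tau_i}$, for $k\in K_{\tau_i}$.
\end{rmk}

\section{Level-$0$ representations}
We return to $G=\prod_{h=1}^rGL_{m_h}(D_h)$, viewed as a group of block diagonal matrices of size $m=\sum m_h$.
We take $K=\prod GL_{m_h}(\ent_h)$, where $\ent_h$ is the ring of integers of $D_h$.
The matrices $\varpi^\lambda$ and the groups $N_\mu$ are defined block by block.
Formula \eqref{eq:val}, the Cartan decomposition and lemma \ref{lem:cosets}$(b)$ apply in each block.

Let $R$ be a commutative ring in which $p$ is invertible.
All representations are smooth and have coefficients in $R$.
A representation $V$ has \emph{level $0$} if $V^{K^1}$ generates it.
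Averaging over a compact open pro-$p$-subgroup is a projector onto its fixed vectors.
In particular, the functor $V\mapsto V^{K^1}$ is exact.

The stabilizer of the lattice $L=\bigoplus\ent_h^{m_h}$ is $K$.
Let $\mathcal L$ be the set of lattices $\Lambda=xL$, with $x\in G$, which are contained in $L$.
They are right submodules of $L$ over $\prod\ent_h$, so only finitely many have a given index.
For $\Lambda=xL$, the group $K^1_\Lambda=xK^1x^{-1}$ depends only on $\Lambda$.
Let $V_\Lambda=xV^{K^1}$ be its module of fixed vectors in $V$, and $e_\Lambda$ the averaging projector onto $V_\Lambda$.
The element $\varpi^{(n,\dots,n)}$ normalizes $K^1$, and $x\varpi^{(n,\dots,n)}L\subset L$ for large $n$.
Hence $V=\sum_{\Lambda\in\mathcal L}V_\Lambda$ whenever $V$ has level $0$.

The next lemma is an instance of the compatibility of congruence subgroups along paths in the building which underlies \cite{SS,MS}.

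\begin{lemma}\label{lem:path}
Let $\Lambda\neq\Lambda'$ be in $\mathcal L$, with $[L:\Lambda']\leq[L:\Lambda]$.
There is $\Lambda''\in\mathcal L$, strictly containing $\Lambda$, such that $e_\Lambda V_{\Lambda'}\subset V_{\Lambda''}$ for every representation $V$.
\end{lemma}

\begin{proof}
By the Cartan decomposition we can write $\Lambda=xL$ and $\Lambda'=x\varpi^\lambda L$.
As $\Lambda'\not\subset\Lambda$, some $\lambda_a$ is negative.
Let $\mu$ be the indicator vector of $\{a:\lambda_a<0\}$ and put $\Lambda''=x\varpi^{-\mu}L$.
Then $\Lambda\subsetneq\Lambda''\subset\Lambda+\Lambda'\subset L$.

If $\mu_a>\mu_b$, then $\lambda_a<\lambda_b$, so $N_\mu\subset\varpi^\lambda K^1\varpi^{-\lambda}$ by \eqref{eq:val}.
Thus $xN_\mu x^{-1}$ fixes $V_{\Lambda'}$ pointwise.
It also normalizes $K^1_\Lambda$, and so commutes with $e_\Lambda$.
Therefore $e_\Lambda V_{\Lambda'}$ is fixed pointwise by $xN_\mu K^1x^{-1}$, which contains $K^1_{\Lambda''}$ by lemma \ref{lem:cosets}$(b)$.
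\end{proof}

\begin{prop}\label{prop:sub}
Let $V'$ be a subrepresentation of a level-$0$ representation $V$. If $(V')^{K^1}=0$, then $V'=0$.
\end{prop}

\begin{proof}
List the elements $\Lambda_1,\Lambda_2,\dots$ of $\mathcal L$ in order of non-decreasing index.
Put $V_n=\sum_{j\leq n}V_{\Lambda_j}$ and $V_0=0$.
Lemma \ref{lem:path} gives $e_{\Lambda_n}V_{n-1}\subset V_{n-1}$, whence $(1-e_{\Lambda_n})V_n\subset V_{n-1}$.
Every $e_{\Lambda_n}$ annihilates $V'$, since $K^1_{\Lambda_n}$ is conjugate to $K^1$.
So $V'\cap V_n\subset V_{n-1}$ for all $n\geq1$, and by induction $V'\cap V_n=0$.
As $V$ is the union of the $V_n$, we get $V'=0$.
\end{proof}

\begin{corol}
The functor $V\mapsto V^{K^1}$ is an equivalence from the category of level-$0$ representations of $G$ to the category of right $\HH_R(G,K^1)$-modules.
\end{corol}

\begin{proof}
Quotients and direct sums of level-$0$ representations have level $0$.
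So do subrepresentations.
Indeed, let $V'\subset V$ with $V$ of level $0$, and let $V''$ be generated by $(V')^{K^1}$.
By exactness $(V'/V'')^{K^1}=0$, and proposition \ref{prop:sub} applied to $V/V''$ gives $V'=V''$.
Level-$0$ representations thus form an abelian category with arbitrary direct sums.

This category contains the representation $\Pi$ of $G$ on finitely supported functions $K^1\backslash G\to R$.
Frobenius reciprocity gives $\Hom_G(\Pi,V)=V^{K^1}$, and left convolution identifies $\HH_R(G,K^1)$ with $\End_G(\Pi)$.
The functor $\Hom_G(\Pi,-)$ is exact, commutes with direct sums, and kills no non-zero level-$0$ representation.
By the theorem of Gabriel and Mitchell \cite[II, \S1]{Bass}, for any object $\Pi$ with these three properties in an abelian category with arbitrary direct sums, $\Hom(\Pi,-)$ is an equivalence onto the category of right $\End(\Pi)$-modules.
\end{proof}

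\end{document}
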